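\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\U}{\mathfrak U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
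\newtheorem{corollary}{Corollary}

\begin{document}

\title[Strongly invariant operators in arbitrary infinitesimal character]{Strongly invariant operators on parabolic geometries in arbitrary infinitesimal character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be any parabolic subgroup of a semisimple Lie group $G$. We prove that every standard homomorphism of generalized Verma modules lifts to the semi-holonomic Verma modules. Thus every standard invariant operator on $G/P$ extends to all curved geometries of this type, whether or not its infinitesimal character is regular or integral. We also lift the shortest arrows leaving each vertex of each pattern of homomorphisms, including the nonstandard ones. In the opposite direction, we show that the longest operator in the de Rham pattern of $Gr(r,r)$, $r\ge3$, has no curved analogue at all.
\end{abstract}

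\maketitle

\section{Introduction}

The conformal invariance of the wave, Dirac and Maxwell operators is classical, and Eastwood and Rice \cite{ER} placed these operators into patterns governed by representation theory. Such patterns exist on every generalized flag manifold $G/P$, where the invariant linear differential operators between irreducible homogeneous bundles are dual to homomorphisms of generalized Verma modules. A basic problem of parabolic geometry, cf.\ \cite{CS}, is to decide which of these operators survive on the curved geometries modeled on $G/P$. Some of them do not, \cite{Gr,GH}.

The main general existence result is the construction of the curved BGG sequences, \cite{CSS,CD}. It provides the standard operators, i.e., those coming from the ordinary Verma modules, as long as the infinitesimal character is regular and integral. The other characters are just as common: density weights can be arbitrary numbers, and both the Yamabe and the Dirac operator are singular in even dimensions. For these characters, the relative BGG sequences of \cite{CS17} supply the operators attached to an intermediate parabolic subgroup. Otherwise one relies on the curved translation principle, \cite{ER,ES}, or on the curved Casimir operator, \cite{CS07}, whose applicability has to be checked case by case. Individual geometries have been analyzed in \cite{ES} (conformal), \cite{Sa} (type $E_6$), \cite{GG} (CR densities), and recently by Slov\'ak and Sou\v cek \cite{SS} (the model $Gr(3,3)$). The latter paper is our starting point.

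Our aim is to remove both restrictions on the infinitesimal character, for all parabolic geometries at once. As in \cite{SS}, an operator is called \emph{strongly invariant} if its homomorphism lifts to the semi-holonomic Verma modules of \cite{ES}. Such an operator extends to every Cartan geometry of the given type. We prove that \emph{all standard operators are strongly invariant} (Theorem \ref{th_standard}). The same holds for every operator, standard or not, whose target cannot be reached from an intermediate bundle (Theorem \ref{th_short}). In particular, all arrows between neighbors in the singular Hasse diagrams have curved analogues. Neither proof uses a classification of the flat operators, which is not available in general. Earlier work translated with small representations in order to keep the splitting operators of low order. We translate with very large ones, so that the convex geometry of their weights separates the unwanted curvature terms from the operator.

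We also answer the question raised at the end of \cite{SS}. In even-dimensional conformal geometry, the longest operator of the de Rham pattern is not strongly invariant, and yet it has a curved analogue, the critical operator of \cite{GJMS}. The fourth order operator on functions behaves in the same way on $Gr(2,n)$, \cite{N}. Slov\'ak and Sou\v cek ask about the ninth order operator on $Gr(3,3)$. We show that it has no curved analogue. More generally, we determine which powers of the determinant operator have one on $Gr(r,r)$, on the even spinorial geometries, and for $E_7$ (Theorem \ref{th_det}). This also corrects a statement of \cite{SS}, see \ref{remarks}.

For background on semi-holonomic jets we refer to \cite{ES,SlS}, and for category $\mathcal O$ to \cite{H,J}.

\section{Basic concepts and notation}

Let $\g$ be a complex semisimple Lie algebra with Cartan, Borel and parabolic subalgebras $\h\subset\fb\subset\p$. We write $\g=\g_-\oplus\g_0\oplus\p_+$ with $\p=\g_0\oplus\p_+$. The roots, the positive roots and the Weyl group are $\Delta$, $\Delta^+$ and $W$, and $\rho$ is half the sum of the positive roots.

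All inducing $\p$-modules $\bE$ are finite dimensional, with diagonalizable action of $\h$. We put
$$
V(\bE)=\U(\g)\otimes_{\U(\p)}\bE .
$$
This module is dual to the infinite jets of sections of the bundle induced by $\bE^*$, so the differential operators go in the direction opposite to the homomorphisms.

We label the modules by weights shifted by $\rho$. A weight $\la\in\h^*$ is \emph{admissible} if $\pair\la\ga\in\bZ_{>0}$ for all positive roots $\ga$ of $\g_0$. Then $\bF_\la$ is the irreducible $\p$-module of highest weight $\la-\rho$, and $V(\la)=V(\bF_\la)$. If $\p=\fb$, all weights are admissible and we write $M(\la)$ instead of $V(\la)$. The simple quotient of $M(\la)$ is $L(\la)$. A \emph{Verma flag} is a finite filtration with factors of the form $V(\xi)$.

The integral roots of $\la$ form the root system
$$
\Delta_\la=\{\ga\in\Delta:\ \pair\la\ga\in\bZ\}.
$$
Its Weyl group $W_\la$ consists of those $w\in W$ for which $w\la-\la$ lies in the root lattice. The weight $\la$ is \emph{integral} if $\Delta_\la=\Delta$, and \emph{regular} if it is orthogonal to no root. We say that a weight $\nu$ with $\Delta_\nu\supset\Delta_\la$ is \emph{adapted} to $\la$ if
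$$
\pair\la\ga\ge0\ \Longrightarrow\ \pair\nu\ga\ge0,\qquad \ga\in\Delta_\la .
$$
Two weights are \emph{equisingular} if their difference is integral and each is adapted to the other.

We need two partial orders. We write $\mu\preceq\la$ if $\la-\mu$ is a (possibly empty) sum of positive roots. The \emph{Bruhat order} $\le$ is generated by the relations $s_\al\la<\la$, where $\al\in\Delta^+$ and $\pair\la\al\in\bZ_{>0}$. Clearly $\mu\le\la$ implies $\mu\preceq\la$.

\section{Homomorphisms between Verma modules}

\subsection{Standard homomorphisms}\label{flat}
The space $\Hom(M(\mu),M(\la))$ is one-dimensional if $\mu\le\la$, and zero otherwise. Its nonzero elements are injective, and every composition factor $L(\mu)$ of $M(\la)$ satisfies $\mu\le\la$, see \cite[4.2, 4.6, 5.1]{H}. If both weights are admissible, such a homomorphism descends to a possibly trivial map $V(\mu)\to V(\la)$. These are the \emph{standard} homomorphisms.

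For admissible $\mu$, let $\cP(\mu)$ be the projective cover of $L(\mu)$ in the parabolic category $\mathcal O^\p$. It maps onto $V(\mu)$. The kernel has a Verma flag whose factors $V(\xi)$ satisfy $\xi\ne\mu$ and $[V(\xi):L(\mu)]\neq0$. Moreover, direct summands of modules with Verma flags have Verma flags, see \cite[9.8]{H}.

For regular $\la$, let $\ell(\la)$ be the number of positive roots $\ga\in\Delta_\la$ with $\pair\la\ga<0$. The Bruhat order on $W_\la\la$ is graded by $\ell$. Thus $\mu<\la$ if and only if the two weights are joined by a chain of \emph{covers}, i.e., of relations $s_\al\xi<\xi$ with $\ell(s_\al\xi)=\ell(\xi)+1$. For $\al\in\Delta^+$ we put
$$
I(\al)=\{\ga\in\Delta^+:\ s_\al\ga\notin\Delta^+\},\qquad \ga^*=-s_\al\ga .
$$
Every $\ga\in I(\al)$ satisfies $\pair\ga\al>0$ and $\ga+\ga^*=\pair\ga\al\,\al$. The only fixed point of the involution $\ga\mapsto\ga^*$ of $I(\al)$ is $\al$.

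\begin{lemma}\label{cover}
Let $\la$ be regular and $s_\al\la<\la$, $\al\in\Delta^+$. This relation is a cover if and only if $\la$ has opposite signs on $\ga$ and $\ga^*$ for all $\ga\in I(\al)\cap\Delta_\la$, $\ga\ne\al$.
\end{lemma}

\begin{proof}
The reflection $s_\al$ permutes $\Delta^+\setminus I(\al)$. Hence $\ell(s_\al\la)-\ell(\la)$ is the sum of the signs of $\pair\la\ga$ over $\ga\in I(\al)\cap\Delta_\la$. The root $\al$ contributes $1$. Each pair $\{\ga,\ga^*\}$ contributes $0$ or $2$, because $\ga+\ga^*$ is a positive multiple of $\al$.
\end{proof}

\subsection{Powers of the determinant}\label{dets}
Our nonexistence result concerns the following $|1|$-gradings. In each of them $\g_{-1}$ is a simple Jordan algebra of rank $r$ with off-diagonal Peirce spaces of dimension $2c$, cf.\ \cite{FK}.
$$
\begin{array}{c|c|c|c}
\g&\g_{-1}&\text{rank}&c\\ \hline
\mathfrak{sl}(2r)&r\times r\text{ matrices}&r&1\\
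\mathfrak{so}(4r)&\text{skew }2r\times2r\text{ matrices}&r&2\\
\mathfrak{so}(12)&\bC^{10}&2&4\\
E_7&\bC^{27}&3&4
\end{array}
$$
The first line is the Grassmannian $Gr(r,r)$. The cases with $r=2$ are the conformal geometries in dimensions $2c+2=4,6,10$.

Let $\varpi$ be the fundamental weight of the crossed node, and let $V_t$ be the generalized Verma module of highest weight $t\varpi$. Put $m=c(r-1)+1$, so that $\dim\g_{-1}=rm$. Let $\det\in S^r\g_{-1}$ be the Jordan determinant (the Pfaffian in the second line). The homomorphisms between distinct modules $V_t$ are the multiples of
$$
\Phi_k:V_{-k-m}\to V_{k-m},\qquad 1\mapsto{\det}^k,\qquad k=1,2,\dots,
$$
see \cite{Boe}. They give operators of order $rk$ between densities. For $k=m$ we get the longest operator of the de Rham pattern, which maps functions to top degree forms.

\section{The translation principle}

Let $\la'-\la$ be integral, and let $\bW$ be the finite dimensional irreducible $\g$-module with extremal weight $\la'-\la$. The translation from $\la$ to $\la'$ is the exact functor
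$$
TX=(X\otimes\bW)_{[\la']},
$$
where the subscript denotes the summand with the generalized infinitesimal character of $M(\la')$. Since $V(\bE)\otimes\bW\simeq V(\bE\otimes\bW)$, it preserves modules with Verma flags. We shall use the following results of Jantzen.

\begin{proposition}[{\cite[Chapter 2]{J}, \cite[7.6, 7.8, 7.12]{H}}]\label{jantzen}
Let $w\in W_\la$.

\noindent (i) If $\la'$ is adapted to $\la$, then $TM(w\la)\simeq M(w\la')$.

\noindent (ii) If $\la$ and $\la'$ are equisingular, then $T$ is an equivalence between the subcategories of $\mathcal O$ with composition factors labeled by $W_\la\la$ and by $W_\la\la'$. Moreover, $TV(w\la)\simeq V(w\la')$ for admissible $w\la$.

\noindent (iii) Let $\la'$ be regular, and let $\la$ be adapted to $\la'$ and orthogonal to just one pair $\pm\be$ of roots. Then $TM(w\la)$ has a Verma flag with the two factors $M(w\la')$ and $M(ws_\be\la')$.
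\end{proposition}

We also need a standard property of Demazure modules. For an extremal weight $\eta$ of a finite dimensional irreducible $\g$-module, let $v_\eta$ be a nonzero vector of this weight.

\begin{lemma}\label{demazure}
The module $\U(\fb)v_\eta$ contains $v_{\eta'}$ for all $\eta'\ge\eta$, and its weights lie in the convex hull of these $\eta'$.
\end{lemma}

\begin{proof}
If $s_\al\eta>\eta$ with $\al\in\Delta^+$, then a power of a root vector in $\g_\al$ maps $v_\eta$ to a nonzero multiple of $v_{s_\al\eta}$. This gives the first claim. The second one is clear for dominant $\eta$. Otherwise there is a simple reflection $s$ with $s\eta>\eta$. Then $\U(\fb)v_\eta$ lies in the module generated from $\U(\fb)v_{s\eta}$ by the corresponding $\mathfrak{sl}(2)$. So its weights lie in the convex hull of the weights of $\U(\fb)v_{s\eta}$ and of their images under $s$. Since $\eta'\ge s\eta$ implies both $\eta'\ge\eta$ and $s\eta'\ge\eta$, induction applies.
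\end{proof}

\section{Semi-holonomic Verma modules and the main results}

Following \cite{ES}, let $\bar\U$ be the quotient of the tensor algebra of $\g$ by the relations $xy-yx=[x,y]$, imposed only for $x\in\p$, $y\in\g$. It has the Poincar\'e--Birkhoff--Witt decomposition $\bar\U\simeq\bigotimes\g_-\otimes\U(\p)$. The semi-holonomic Verma module is
$$
\bar V(\bE)=\bar\U\otimes_{\U(\p)}\bE\simeq{\textstyle\bigotimes}\g_-\otimes\bE .
$$
It depends exactly on $\bE$, it is completely reducible under $\g_0$, and it is filtered by the order, i.e., by the tensor degree in $\g_-$. The symbols $\bar V(\la)$ and $\bar M(\la)$ have the obvious meaning.

For a $\bar\U$-module $X$, we call $X^\flat=\U(\g)\otimes_{\bar\U}X$ its \emph{flat part}. Thus $\bar V(\bE)^\flat=V(\bE)$. The kernel of $\bar\U\to\U(\g)$ lies in $\g_-\bar\U$, and so
\begin{equation}\label{H}
H(X):=X/\g_-X=X^\flat/\g_-X^\flat .
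\end{equation}
For a module with a (semi-holonomic) Verma flag, $H(X)$ is the direct sum of the $\g_0$-modules inducing its factors.

A homomorphism $\Phi:V(\bF)\to V(\bE)$ \emph{lifts} if it is the flat part of a homomorphism $\bar\Phi:\bar V(\bF)\to\bar V(\bE)$. Compositions of such homomorphisms lift, too. Combined with the iterated fundamental derivative, $\bar\Phi$ gives a natural operator on all Cartan geometries of type $(G,P)$, which extends the operator dual to $\Phi$, see \cite{ES,SlS}. Nothing is lost by working with complex Lie algebras. Indeed, the lifts of $\Phi$ form an affine space, so we may average them over complex conjugation and over the finite group of components of $P$.

For a finite dimensional $\g$-module $\bW$, the identity on $\bE\otimes\bW$ extends to an isomorphism $\bar V(\bE\otimes\bW)\simeq\bar V(\bE)\otimes\bW$. Its inverse is computed recursively from
\begin{equation}\label{twist}
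(yv)\otimes u=y(v\otimes u)-v\otimes yu,\qquad y\in\g,\ v\in\bar V(\bE),\ u\in\bW .
\end{equation}

To translate, we still need the projections onto infinitesimal characters. We obtain them as \v Cap and Sou\v cek obtain their splitting operators in \cite{CS07}, only we allow any central element $z\in\U(\g)$ in place of the Casimir element. Symmetrization provides a $\g$-invariant preimage of $z$ in the tensor algebra, and its class $\bar z\in\bar\U$ commutes with $\p$. Therefore $u\otimes v\mapsto u\bar z\otimes v$ is an endomorphism of $\bar V(\bE)$. It is natural in $\bE$ and its flat part is the action of $z$. On $\bar V(\xi)$ it acts by the same scalar as on $V(\xi)$, because the highest weight spaces agree.

Given $\la'$ and finitely many $\p$-modules, we choose $z$ which separates the infinitesimal character of $\la'$ from all the other characters of their composition factors. For each subquotient $\bE$ of these modules, let $\bar V(\bE)_{[\la']}$ be the corresponding generalized eigenspace. It is a direct summand of $\bar V(\bE)$ with flat part $V(\bE)_{[\la']}$, and it depends exactly on $\bE$. In particular, a composition series of $\bE$ gives it a flag with one factor $\bar V(\xi)$ for each composition factor $\bF_\xi$ with $\xi\in W\la'$.

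We put $\bar T\bar V(\bE)=\bar V(\bE\otimes\bW)_{[\la']}$, and we define $\bar T\bar\Phi$ as the composition
$$
\bar T\bar V(\bF)\hookrightarrow\bar V(\bF)\otimes\bW\xrightarrow{\ \bar\Phi\otimes1\ }\bar V(\bE)\otimes\bW\twoheadrightarrow\bar T\bar V(\bE).
$$
The operation $\bar T$ need not respect compositions, but the flat part of $\bar T\bar\Phi$ is always $T\Phi$. Together with Proposition \ref{jantzen}, this gives a curved translation principle with no restriction on $\bW$.

\begin{proposition}\label{curvedtrans}
Let $\Phi:V(w\la)\to V(\la)$ with $w\in W_\la$. If $\la'$ is equisingular to $\la$, then $\Phi$ lifts if and only if $T\Phi$ does. If $\p=\fb$ and $\la'$ is only adapted to $\la$, with $\la'-\la$ integral, then $T\Phi$ lifts whenever $\Phi$ does.
\end{proposition}

We can now state our results. In the first two theorems, $\g$, $\p$ and the complex weights are arbitrary.

\begin{theorem}\label{th_standard}
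Every standard homomorphism $V(\mu)\to V(\la)$ lifts to a homomorphism $\bar V(\mu)\to\bar V(\la)$.
\end{theorem}

Given $\mu\neq\la$, let us call an admissible weight $\xi\ne\la,\mu$ a \emph{competitor} if $\Hom(V(\mu),V(\xi))\neq0$.

\begin{theorem}\label{th_short}
Every homomorphism $V(\mu)\to V(\la)$ lifts in each of the following cases.

\noindent (i) There is no competitor $\xi\preceq\la$.

\noindent (ii) There is no competitor $\xi\le\la$, and $\Delta_\la$ contains all roots in its linear span. The latter condition holds for all integral weights, and for all weights in type $A$.
\end{theorem}

By (i), if a bundle is the target of a nontrivial invariant operator from another irreducible bundle on $G/P$, then at least one of these operators is strongly invariant. By (ii), in any integral infinitesimal character all homomorphisms between neighbors in the Bruhat order of admissible weights lift. This includes nonstandard arrows, such as those in the singular BGG complexes of \cite{PS}.

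For many geometries, Theorem \ref{th_standard} settles the existence problem completely.

\begin{corollary}
If $\p$ is a Borel subalgebra, or if $\g$ has rank two, then all invariant operators between irreducible homogeneous bundles are strongly invariant.
\end{corollary}

\begin{proof}
In the Borel case all homomorphisms are standard. In rank two, the modules $M(\la)$ are multiplicity free, \cite[Chapter 3]{J}. So if $\Hom(V(\mu),V(\la))\neq0$, then this space is one-dimensional and $L(\mu)$ does not occur in the kernel of $M(\la)\to V(\la)$. Hence the standard homomorphism is nonzero and spans it.
\end{proof}

This applies to three-dimensional CR structures, to the geometries of second and third order ordinary differential equations, and to generic rank two distributions in dimension five.

The last theorem is not restricted to strongly invariant operators. For the gradings in \ref{dets}, the normal parabolic geometries are equivalent to first order $G_0$-structures, with no condition on the torsion, \cite[4.1]{CS}. By a \emph{curved analogue} of a flat operator we mean any rule which assigns a linear differential operator to each such structure and has three properties. It commutes with local isomorphisms, its coefficients in local coordinates and frames depend smoothly on a finite jet of the structure, and it gives the flat operator on $G/P$.

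\begin{theorem}\label{th_det}
Consider any real form of a grading from \ref{dets} of rank $r\ge3$. If $k\le c$, then the operator $\det^k$ is strongly invariant. If $k>c$, then it has no curved analogue. In particular, the longest operator of the de Rham pattern has none, and on $Gr(r,r)$ only the first power of the determinant has one.
\end{theorem}

\section{Lifting by large translations}

Both existence theorems rest on the following criterion.

\begin{proposition}\label{local}
Let $\Phi:V(\mu)\to V(\la)$ be nonzero, $\mu\ne\la$, and let $\nu$ be an integral weight adapted to $\la$. Suppose that no $w\in W_\la$, with $w\la$ admissible and different from $\la$ and $\mu$, satisfies all of
$$
[V(w\la):L(\mu)]\ne0,\qquad w\la\preceq\la,\qquad w\nu\le\nu .
$$
Then $\Phi$ lifts.
\end{proposition}

\begin{proof}
(i) We first replace $V(\mu)$ by a larger module, for which lifting is automatic. Let $\bE$ be the largest quotient of the $\p$-module $\U(\p)\otimes_{\U(\g_0)}\bF_\mu$ all of whose weights are $\preceq\la-\rho$. It is finite dimensional. Let $\cP$ be the largest quotient of $\cP(\mu)$ with the same property. It maps onto $V(\mu)$.

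The module $\cP$ is generated by a $\g_0$-submodule isomorphic to $\bF_\mu$, so it is a quotient of $V(\bE)$. It is also projective among the modules in $\mathcal O^\p$ with weights $\preceq\la-\rho$, so it is a direct summand of $V(\bE)$. Therefore $\cP$ has a Verma flag. Since $H(\cP)$ is a quotient of $H(\cP(\mu))$, the factor $V(\mu)$ occurs once, and all factors $V(\xi)$ satisfy
\begin{equation}\label{factors}
[V(\xi):L(\mu)]\neq0,\qquad \xi\preceq\la .
\end{equation}

Let $e$ be a projection of $V(\bE)$ onto $\cP$, and let $f$ be the composition
$$
V(\bE)\xrightarrow{\ e\ }\cP\twoheadrightarrow V(\mu)\xrightarrow{\ \Phi\ }V(\la).
$$
If $X$ is one of $V(\bE)$, $V(\la)$, $\bar V(\bE)$, $\bar V(\la)$, then $\Hom_\p(\bE,X)=\Hom_{\g_0}(\bF_\mu,X)$. By complete reducibility under $\g_0$, the maps $e$ and $f$ have lifts $\bar e$ and $\bar f$. Choose $d$ such that both lifts map $\bE$ to elements of order at most $d$.

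(ii) Next we translate to the equisingular weight $\la'=\la+N\nu$, where $N$ is a large integer. The module $\bW$ has extremal weight $N\nu$. Put
$$
\bD=\U(\fb)v_{-N\nu}\subset\bW^*,\qquad \bW_j=(\U_j(\g)\bD)^\perp\subset\bW,
$$
where $\U_j(\g)$ is the usual filtration. Since $\nu$ is dominant for $\g_0$, the space $\bD$ is a $\p$-submodule. Hence $\bW_0\supset\bW_1\supset\dots$ are $\p$-submodules, and $\g\bW_{j+1}\subset\bW_j$.

We claim that for suitable $j$ and $N$, and for all $w\in W_\la$,
\begin{itemize}
\item[(a)] if $w\nu\le\nu$, then $w\la'-\rho$ is not a weight of $(\bE\oplus\bF_\la)\otimes\bW_j$;
\item[(b)] if $w\nu\not\le\nu$, then $w\la'-\rho$ is not a weight of $\bE\otimes(\bW/\bW_{j+d})$.
\end{itemize}
Only the weights $Nw\nu+\epsilon$ of $\bW$ can contribute to $w\la'-\rho$, where $\epsilon$ runs through a finite set independent of $N$.

If $w\nu\le\nu$, then $v_{-Nw\nu}\in\bD$ by Lemma \ref{demazure}. This is a highest weight vector of $\bW^*$ for a Borel subalgebra independent of $N$. So there is $j$, independent of $N$, such that $\U_j(\g)\bD$ contains the entire weight spaces of all the weights $-Nw\nu-\epsilon$. This proves (a).

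Let $\Pi$ be the convex hull of the weights $\eta\le\nu$. By Lemma \ref{demazure}, the weights of $\bW/\bW_{j+d}$ lie within a distance of $N\Pi$ which is bounded independently of $N$. The orbit $W\nu$ lies on a sphere, so $w\nu\not\le\nu$ implies $w\nu\notin\Pi$. Then the distance of $Nw\nu$ from $N\Pi$ grows linearly, and (b) holds for large $N$.

(iii) All labels in $W\la'$ occurring in the modules above differ from $\la'$ by elements of the root lattice, so they belong to $W_\la\la'$. Hence (a) and (b) give
$$
\bar V(\bE\otimes\bW_j)_{[\la']}=\bar V(\bE\otimes\bW_{j+d})_{[\la']}=:K,\qquad \bar V(\bF_\la\otimes\bW_j)_{[\la']}=0 .
$$
By \eqref{twist}, the maps $\bar e\otimes1$ and $\bar f\otimes1$ send $\bar V(\bE\otimes\bW_{j+d})$ into $\bar V(\bE\otimes\bW_j)$ and $\bar V(\bF_\la\otimes\bW_j)$, respectively. The projections onto the summands $[\la']$ are natural in the inducing module. Therefore $\bar T\bar e$ preserves $K$ and $\bar T\bar f$ vanishes on $K$. Both maps descend to
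$$
X=\bar T\bar V(\bE)/K=\bar V\bigl(\bE\otimes(\bW/\bW_{j+d})\bigr)_{[\la']} .
$$
By (b), $H(X)$ contains only modules $\bF_{w\la'}$ with $w\nu\le\nu$.

(iv) The module $X$ is finitely generated with finite dimensional weight spaces, so its endomorphism algebra is finite dimensional. Let $X_1$ be the generalized eigenspace of $\bar T\bar e$ in $X$ with eigenvalue $1$. It is a direct summand. The flat part of $\bar T\bar e$ is the projection $Te$, so $X_1^\flat$ is the image of $T\cP$ in $X^\flat$.

By \eqref{H}, $H(X_1)$ is both a summand of $H(X)$ and a quotient of $H(T\cP)$. Now \eqref{factors} and the hypothesis show that $H(X_1)$ consists of copies of $\bF_{\la'}$ and at most one copy of $\bF_{\mu'}$, where $V(\mu')=TV(\mu)$.

Let $g:X_1\to\bar V(\la')$ be induced by $\bar T\bar f$. Its flat part has the same image as $T\Phi$, a nonzero proper submodule of $V(\la')$. Thus $g$ vanishes on the weight space of weight $\la'-\rho$. It descends to the quotient $X_2$ of $X_1$ by the submodule generated by this weight space, and $H(X_2)=\bF_{\mu'}$. The weights of $X_2$ are bounded from above, so $X_2$ is generated under $\g_-$ by a copy of $\bF_{\mu'}$. This copy has the top degree, so it is annihilated by $\p_+$. Consequently $X_2$ is a quotient of $\bar V(\mu')$.

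We have obtained a homomorphism $\bar V(\mu')\to\bar V(\la')$ whose flat part has the same image as $T\Phi$. This image has a one-dimensional highest weight space, so the flat part is a nonzero multiple of $T\Phi$. Hence $T\Phi$ lifts, and so does $\Phi$ by Proposition \ref{curvedtrans}.
\end{proof}

\section{The proof of Theorem \ref{th_standard}}

\subsection{Reduction to covers in the Borel case}\label{reduce}
The algebra $\bar\U$ of $(\g,\fb)$ maps onto that of $(\g,\p)$, and so $\bar M(\la)$ maps onto $\bar V(\la)$. The image of a highest weight vector of weight $\mu-\rho$ is again annihilated by all positive root spaces. It defines a homomorphism $\bar V(\mu)\to\bar V(\la)$. Thus it is enough to lift all homomorphisms $M(\mu)\to M(\la)$. We do this by induction on the rank of $\g$.

By composing, we may assume $\mu=s_\al\la<\la$ with $\al\in\Delta^+$. Choose a regular weight $\tilde\la$ such that $\tilde\la-\la$ is integral and $\la$ is adapted to $\tilde\la$. Then $s_\al\tilde\la<\tilde\la$, and translation takes the embedding $M(s_\al\tilde\la)\to M(\tilde\la)$ to an embedding $M(\mu)\to M(\la)$. By Proposition \ref{curvedtrans}, we may therefore assume that $\la$ is regular. By composing again, we may assume that $\mu=s_\al\la<\la$ is a cover.

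Suppose that $\al$ is a root of a proper standard Levi subalgebra. By induction, the required highest weight vector exists in the semi-holonomic Verma module of its semisimple part, and this module is contained in $\bar M(\la)$. The remaining positive root spaces annihilate the vector for weight reasons, and we are done.

So we may assume that $\al$ involves all simple roots. Then $\Delta$ is irreducible and
\begin{equation}\label{span}
I(\al)\text{ spans }\h^* .
\end{equation}
Indeed, the inversions of a Weyl group element span the same space as the simple roots in its reduced expression.

Let $\Sigma$ be the base of $\Delta_\la$ with respect to which $\la$ is dominant. Its elements need not belong to $\Delta^+$. The coroot $\al^\vee$ is a combination of $\Sigma^\vee$ with nonnegative integer coefficients, and we call their sum the \emph{depth} of the cover. We run a second induction on the depth.

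Let $\Sigma'\subset\Sigma$ be the set of roots with nonzero coefficients. Let $\Delta'$ be the set of all roots in the span of $\Sigma'$, and put $\Psi=\Delta'\cap\Delta_\la$. Then $\Psi$ is an irreducible root system with base $\Sigma'$.

\subsection{The case $\Psi=\Delta'$}
This case includes all integral weights and all covers of depth one. Choose an integral weight $\nu_0$ which vanishes on $\Sigma'$, is positive on $\Sigma\setminus\Sigma'$, and is nonzero on all roots outside $\Delta'$. Choose an integral weight $\nu_1$ positive on $\Sigma'$. For a large integer $N$, the weight $\nu=N\nu_0+\nu_1$ is regular, integral, and has the same signs as $\la$ on $\Delta_\la$.

Let $\ga\in I(\al)$, $\ga\ne\al$. If $\ga\in\Delta'=\Psi$, then $\nu$ has opposite signs on $\ga$ and $\ga^*$ by Lemma \ref{cover}. If $\ga\notin\Delta'$, the same holds because $\nu_0$ vanishes on $\ga+\ga^*$ but not on $\ga$. So $s_\al\nu<\nu$ is a cover.

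Now suppose that $w\in W_\la$ satisfies $[M(w\la):L(\mu)]\neq0$ and $w\nu\le\nu$. A descending chain of reflections from $w\la$ to $s_\al\la$ also descends from $w\nu$ to $s_\al\nu$. Thus $s_\al\nu\le w\nu\le\nu$, and $w$ is $1$ or $s_\al$. Proposition \ref{local} provides the lift.

\subsection{Crossing a wall}
The other cases will be reduced to a smaller depth.

\begin{lemma}\label{wall}
Suppose that there is $\be\in\Sigma$, $\be\ne\al$, such that $k=\pair\be\al>0$ and the coefficient of $\be^\vee$ in $\al^\vee$ is $1$. If all covers of smaller depth lift, then so does $M(\mu)\to M(\la)$.
\end{lemma}

\begin{proof}
The root $s_\al\be=\be-k\al$ is negative with respect to $\Sigma$, so $\la$ is positive on both $\be$ and $-s_\al\be$. By Lemma \ref{cover}, these two roots are not both in $\Delta^+$. They are not both in $-\Delta^+$ either, since their sum is $k\al$. Hence $\be$ and $s_\al\be$ are both in $\Delta^+$ or both in $-\Delta^+$, and $\pm\be\notin I(\al)$.

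Put $\la_1=s_\be\la$ and $\mu_1=s_\al\la_1$. The signs of $\la$ and $\la_1$ on $\Delta_\la$ differ only at $\pm\be$, so $\mu_1<\la_1$ is a cover. Its depth is the sum of the coefficients of $s_\be\al^\vee$ in $\Sigma^\vee$, which is smaller. So it lifts.

Some integral weight takes the value $1$ on $\be^\vee$. Hence there is a weight $\la_0$, with $\la_0-\la$ integral, which vanishes on $\be$ and is positive on the rest of $\Sigma$. It is adapted to both $\la$ and $\la_1$. Put $\mu_0=s_\al\la_0$ and $n_0=\pair{\la_0}\al$. By Proposition \ref{curvedtrans}, the embedding $\Phi_0:M(\mu_0)\to M(\la_0)$ has a lift $\bar\Phi_0$.

We may replace $\la$ by any equisingular weight. So let $\la-\la_0$ be an integral weight vanishing on $\Sigma\setminus\{\be\}$, with $n=\pair\la\be$ large. By the assumption on the coefficient,
$$
\la_1=\la-n\be,\qquad \mu=\la-(n_0+n)\al,\qquad \mu_1=\mu-n\,s_\al\be .
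$$
Now we translate from $\la_0$ to $\la$. By Proposition \ref{jantzen}(iii), $\bar T\bar\Phi_0$ maps a module with factors $\bar M(\mu)$, $\bar M(\mu_1)$ to a module with factors $\bar M(\la)$, $\bar M(\la_1)$. In each of them the factor with the higher weight is a submodule. The flat part $T\Phi_0$ is injective.

Let $\be\in\Delta^+$. The submodules are $\bar M(\mu)$ and $\bar M(\la)$. The weight
$$
\la_1-\mu=n_0\al-n\bigl(s_\al\be+(k-1)\al\bigr)
$$
has negative height with respect to $\Delta^+$ for large $n$. So the induced map $\bar M(\mu)\to\bar M(\la_1)$ vanishes. Hence $\bar T\bar\Phi_0$ restricts to a map $\bar M(\mu)\to\bar M(\la)$ with injective flat part.

Let $\be\in-\Delta^+$. The submodules are $\bar M(\mu_1)$ and $\bar M(\la_1)$. This time
$$
\la-\mu_1=n_0\al+n\bigl(\be-(k-1)\al\bigr)
$$
has negative height for large $n$, so the induced map $\bar M(\mu_1)\to\bar M(\la)$ vanishes. Hence $\bar T\bar\Phi_0$ descends to a map $\bar M(\mu)\to\bar M(\la)$. If its flat part were zero, $T\Phi_0$ would embed a free $\U(\g_-)$-module of rank two into one of rank one. This is impossible over a Noetherian domain.
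\end{proof}

\subsection{The case $\Psi\ne\Delta'$}
It remains to find a root $\be$ as in Lemma \ref{wall}. The coroots $\Psi^\vee$ form a proper closed irreducible subsystem of full rank in $\Delta'^\vee$. By \cite{BdS}, the inclusion $\Psi^\vee\subset\Delta'^\vee$ is one of
$$
A_2\subset G_2,\quad A_3\subset B_3,\quad A_7\subset E_7,\quad A_8\subset E_8,
$$
$$
D_n\subset B_n\ (n\ge4),\quad D_8\subset E_8,\quad B_4\subset F_4,\quad D_4\subset F_4 .
$$
The last one cannot occur. Indeed, $\la$ would take values in $\frac12+\bZ$ on each of $e_1$, $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$, while the first vector is the sum of the other two.

So $\Psi^\vee$ has type $A_n$, $B_n$ or $D_n$, with $n\geq2$. We use the usual coordinates, in which $\Sigma'^\vee$ is the standard base. As $\al^\vee$ involves all of $\Sigma'^\vee$, it equals $e_1-e_{n+1}$ in type $A$, and $e_1$ or $e_1+e_j$ in the other types. In all cases, $\be^\vee=e_1-e_2$ has coefficient $1$ in $\al^\vee$. Its product with $\al^\vee$ is positive unless $\al^\vee=e_1+e_2$, and we shall exclude this possibility.

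Suppose $\al^\vee=e_1+e_2$. Then $\al$ is dominant for $\Sigma'$, so $\la$ is positive on every root of $\Psi$ which has positive product with $\al$. In particular, it is positive on all of $I(\al)\cap\Psi$, and Lemma \ref{cover} gives $I(\al)\cap\Psi=\{\al\}$. The coroots of the other elements of $I(\al)$ thus lie outside $\Psi^\vee$ and have positive product with $e_1+e_2$.

If $\Delta'^\vee$ is $E_8$ or $F_4$, then $\Delta=\Delta'$. These coroots have the form $\frac12(1,1,\pm1,\dots,\pm1)$, and so $I(\al)$ is orthogonal to $e_1-e_2$. If $\Delta'^\vee=B_n$ with $n\ge4$, then it is a coordinate subsystem of $\Delta^\vee=B_l$, $l\ge n$. The coroots in question are among $e_i$ and $e_i\pm e_j$ with $i\le2$ and $j>n$, and so $I(\al)$ is orthogonal to $e_3$. Both conclusions contradict \eqref{span}. This completes the proof of Theorem \ref{th_standard}.

\section{The proof of Theorem \ref{th_short}}

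Let $S$ be the set of admissible weights $\xi\neq\la,\mu$ with $[V(\xi):L(\mu)]\ne0$, such that $\xi\preceq\la$ in case (i) and $\xi\le\la$ in case (ii). We first show that $S$ is empty.

Otherwise, let $\xi\in S$ be minimal in the Bruhat order. There is a nonzero map $\cP(\mu)\to V(\xi)$, and its image is a proper submodule. If this map were nonzero on the kernel of $\cP(\mu)\to V(\mu)$, then some factor $V(\xi')$ of the kernel would map nontrivially to a proper submodule of $V(\xi)$. This would give $\xi'<\xi$ and $\xi'\in S$, contrary to minimality. So the map descends to $V(\mu)$, and $\xi$ is a competitor, which is excluded.

Case (i) now follows from Proposition \ref{local} with $\nu=0$.

In case (ii), choose an integral weight $\nu_0$ orthogonal exactly to the roots in $\Delta_\la$, and an integral weight $\nu_1$ with the same signs as $\la$ on $\Delta_\la$. Put $\nu=N\nu_0+\nu_1$ with $N$ large. Then $\nu$ and $\la$ have the same stabilizer in $W$, and this stabilizer fixes $\nu_0$. (For integral $\la$, one can simply take $\nu=\la$.)

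Let $w\in W_\la$ and $w\nu\le\nu$. Apply a descending chain of reflections from $\nu$ to $w\nu$ to the weight $\nu_0$. Each step lowers it weakly, and the result is $w\nu_0=\nu_0$. So all the reflections fix $\nu_0$, i.e., their roots lie in $\Delta_\la$. The same chain then descends from $\la$ to $w\la$, and $w\la\le\la$. Since $S$ is empty, Proposition \ref{local} applies.

\section{The nonexistence of curved powers of the determinant}

This section contains the proof of Theorem \ref{th_det}, in the notation of \ref{dets}. As in \cite{Gr,GH}, the obstruction is linear in the deformation of the flat structure. We detect it on deformations of Kaluza--Klein type, built from a Maxwell field on the model of rank $r-1$.

\subsection{The powers $k\le c$}
The label of $V_{k-m}$ is $\la=\rho+(k-m)\varpi$. By Theorem \ref{th_short}, it is enough to see that $W\la$ contains just two admissible weights.

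For $\mathfrak{sl}(2r)$ and $k=1$, we have $\la=(r,\dots,1\,|\,r-1,\dots,0)$. Each repeated entry must appear on both sides of the bar, so only $r$ and $0$ can be exchanged.

For $\mathfrak{so}(4r)$, the admissible weights are strictly decreasing sequences. If $k=1$, then $\la=(r,r-1,\dots,1-r)$, and only the sign of $r$ can be changed. If $k=2$, then $\la=(r+\frac12,r-\frac12,\dots,\frac32-r)$. Only the signs of the first two entries can be changed, and they must be changed together.

For $E_7$, the positive roots orthogonal to $\la$ are the roots of $\g_1$ of height $9-k$. For $k\le4$ there are two of them, $\be_1\perp\be_2$. The admissible weights $w\la$ correspond to the weights $\eta=w^{-1}\varpi$ of the $56$-dimensional representation with $\pair\eta{\be_1}=\pair\eta{\be_2}=1$. The first condition selects the twelve weights of the standard representation of $D_6=\be_1^\perp$, and the second one leaves two of them.

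\subsection{Linearization at the flat model}
Let $\delta:V_t\to V_0\otimes V_t$ be the homomorphism with $1\mapsto1\otimes1$. It is dual to the multiplication of densities by functions. Let $d:V(\g/\p)\to V_0$ be dual to the exterior derivative of functions, and put
$$
[\delta,\Phi_k]=\delta\Phi_k-(1\otimes\Phi_k)\delta .
$$
We call $\Phi_k$ \emph{gaugeable} if there is a $\g$-homomorphism
$$
\psi:V_{-k-m}\to V(\g/\p)\otimes V_{k-m}\qquad\text{with}\qquad(d\otimes1)\psi=[\delta,\Phi_k].
$$
This means that the flat operator can be coupled invariantly to a Maxwell field, to first order in the field.

\begin{lemma}\label{linear}
Suppose that $\det^k$ has a curved analogue. Then there are linear maps $\psi_x:V_{-k-m}\to V(\g/\p)\otimes V_{k-m}$, depending linearly and equivariantly on $x\in\g$, such that
$$
(d\otimes1)\psi_x=(1\otimes x)[\delta,\Phi_k].
$$
\end{lemma}

\begin{proof}
Let $\omega$ be the Maurer--Cartan form of the real group $G$, and let $A$ be a one-form on $G/P$ with values in its Lie algebra. For small $t$, the form
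$$
\omega_{tA}=\omega+t\Ad(g^{-1})A
$$
is a Cartan connection on $G\to G/P$ near a given point. It induces a $G_0$-structure, and the density bundles do not depend on $t$. Let $D_{tA}$ be the curved analogue on this structure, let $D=D_0$, and let $D'(A)$ be the derivative at $t=0$. Then $(A,s)\mapsto D'(A)s$ is a bilinear differential operator. Naturality under left translations shows that it is $G$-equivariant, where $G$ acts on the values of $A$ by the adjoint action.

For a function $f$ and an element $x$ of the real Lie algebra, the bundle automorphism $g\mapsto\exp(tf(gP)x)g$ pulls $\omega$ back to $\omega_{tA}$ with $A=x\,df$. The derivative of the pullback of a density $s$ is $-f\,(x\cdot s)$. So naturality gives
$$
D'(x\,df)s=D\bigl(f\,(x\cdot s)\bigr)-f\,D(x\cdot s).
$$
We pass to jets at the origin, dualize and complexify. Up to sign, $\psi_x$ is the dual of $(a,s)\mapsto D'(xa)s$, where $a$ is a scalar one-form.
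\end{proof}

\subsection{Lowering the rank}
Let $r\ge3$, let $\theta$ be the highest root, and let $0\ne Y\in\g_{-\theta}$. Let $\fv$ be the sum of the root spaces $\g_{-\ga}$ with $\pair\ga\theta=1$. Then $\fn=\fv\oplus\bC Y$ is a Heisenberg algebra. The subspaces $\fv_0=\fv\cap\g_0$ and $\fv_{-1}=\fv\cap\g_{-1}$ are complementary Lagrangian subspaces of dimension $2c(r-1)$.

The roots orthogonal to $\theta$ define a semisimple subalgebra. It has exactly one simple ideal $\g'$ not contained in $\g_0$, namely $\mathfrak{sl}(2r-2)$, $\mathfrak{so}(4r-4)$ or $\mathfrak{so}(12)$. With the induced grading, $\g'$ is the algebra from \ref{dets} with the same $c$ and with rank $r-1$. We mark its objects by primes, so $m'=m-c$. The Peirce decomposition reads
$$
\g_{-1}=\g'_{-1}\oplus\fv_{-1}\oplus\bC Y,
$$
and with a suitable normalization, $\det\equiv Y\det'$ modulo the ideal generated by $\fv_{-1}$. For matrices, this is the expansion with respect to a corner entry.

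The subalgebra $\fj=\g'\ltimes\fn$ centralizes $Y$. Moreover, $\fj+\p=\g$ and $\fj\cap\p=\p'\oplus\fv_0$.

\begin{lemma}\label{lower}
Let $r\geq3$. If $\Phi_k$ is gaugeable, or if $\det^k$ has a curved analogue, then $\Phi'_k$ is gaugeable.
\end{lemma}

\begin{proof}
We use the splitting familiar from the representation theory of the Jacobi group, cf.\ \cite{BS}. Its effect on the rank resembles the reduction of \cite{EnS}. The algebra $\mathcal A=\U(\fn)/(Y-1)$ is a Weyl algebra. Its symmetrized quadratic elements provide a Lie algebra homomorphism $\sigma:\g'\to\mathcal A$ with $[\sigma(x),v]=[x,v]$ for $v\in\fv$. We have $\sigma(\g'_{-1})\subset\fv_{-1}\fv_{-1}$, $\sigma(\g'_1)\subset\fv_0\fv_0$, and
$$
\sigma(x)\in\tfrac12\tr(x|_{\fv_{-1}})+\fv_{-1}\fv_0,\qquad x\in\g'_0 .
$$
For a $\fj$-module $X$, the operators $x-\sigma(x)$ define an action of $\g'$ on $X/(Y-1)X$ which commutes with $\fn$. Thus
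$$
R(X)=X/\bigl((Y-1)X+\fv_{-1}X\bigr)
$$
is a functor from $\fj$-modules to $\g'$-modules. If $\fn$ acts trivially on $X'$, then $R(X'\otimes X)=X'\otimes R(X)$.

As a vector space, $R(V_t)=S(\g'_{-1})$. By the formulas for $\sigma$, the algebra $\g'_{-1}$ acts by multiplication and $\g'_1$ annihilates the class of $1$. An element $x\in\g'_0$ acts on this class by $t\varpi'(x)-\frac12\tr(x|_{\fv_{-1}})$. The grading element of $\g'$ acts on $\fv_{-1}$ by $-\frac12$, and $\varpi'$ takes the value $\frac12(r-1)$ on it. So the trace term equals $c\varpi'(x)$, and we obtain
$$
R(V_t)=V'_{t+c},\qquad R(\Phi_k)=\Phi'_k .
$$

The modules $V_0$ and $V(\g/\p)$ are induced from $\fj\cap\p$ to $\fj$. Hence the projection $\fj\to\g'$ defines $\fj$-homomorphisms $\kappa:V_0\to V'_0$ and $\kappa:V(\g/\p)\to V'(\g'/\p')$, with $\fn$ acting trivially on the targets. They satisfy $\kappa d=d'\kappa$. Comparing the values on $1$, we also see that $R((\kappa\otimes1)\delta)=\delta'$.

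Under either hypothesis, there is a $\fj$-homomorphism $\psi$ such that $(d\otimes1)\psi$ equals $[\delta,\Phi_k]$ or $(1\otimes Y)[\delta,\Phi_k]$. In the second case, it is the map $\psi_Y$ from Lemma \ref{linear}. After applying $\kappa\otimes1$ and $R$, the factor $1\otimes Y$ becomes the identity. So $\psi'=R((\kappa\otimes1)\psi)$ satisfies $(d'\otimes1)\psi'=[\delta',\Phi'_k]$.
\end{proof}

\subsection{The obstruction in rank two}
The last step concerns the long conformal operators, which are known not to lift, \cite{ES}.

\begin{lemma}\label{ranktwo}
If $r=2$ and $k>c$, then $\Phi_k$ is not gaugeable.
\end{lemma}

\begin{proof}
We deal with conformal geometry in dimension $2m\ge4$, and $k\ge c+1=m$. So $V_{k-m}$ has a finite dimensional irreducible quotient $\pi:V_{k-m}\to\bL$, and $\pi\Phi_k=0$. The modules $V_{k-m}$ and $V_{-k-m}$ are the first and the last vertex in the regular pattern of $\bL$.

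Suppose that $\psi$ exists. Then
$$
(d\otimes\pi)\psi=(1\otimes\pi)\delta\,\Phi_k .
$$
The map $(1\otimes\pi)\delta:V_{k-m}\to V_0\otimes\bL\simeq V(\bL)$ is induced by the inclusion of the highest weight line in $\bL$, so it is injective. Therefore
$$
(1\otimes\pi)\psi:V_{-k-m}\to V(\g/\p)\otimes\bL
$$
is nonzero. Its image lies in the summand with the infinitesimal character of $\bL$. By Proposition \ref{jantzen}(ii), this summand is the second vertex of the pattern. But in even dimensions at least four, there is no nonzero homomorphism from the last vertex to the second one, see the classification in \cite{BC,ES}. In the de Rham pattern, this is the absence of an invariant operator from one-forms to top degree forms.
\end{proof}

Now suppose that $r\ge3$, $k>c$, and $\det^k$ has a curved analogue. Applying Lemma \ref{lower} $r-2$ times, we find that $\Phi_k$ is gaugeable in rank two. This contradicts Lemma \ref{ranktwo}, and Theorem \ref{th_det} is proved.

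\subsection{Concluding remarks}\label{remarks}
For $r=k=3$ and $c=1$, Theorem \ref{th_det} implies the non-lifting result obtained in \cite{SS} by a computer calculation, and the case $k=r$ gives its extension to all $Gr(r,r)$, $r\geq3$, asked for there. It also shows that these geometries carry no analogue of Branson's $Q$-curvature whose change under rescaling would be governed by an invariant extension of the longest operator.

For $r=3$, $k=2$ and $c=1$, our result disagrees with \cite[Theorem 4]{SS}, according to which all homomorphisms with singular infinitesimal character on $Gr(3,3)$ lift. The discrepancy appears to come from the one-way translation in \cite[6.2]{SS}. That step treats $V(210|431)$ as a submodule of the translated module, whereas the submodule is $V(310|421)$, which has the higher weight. We have not used the lifting statements of that paper.

We do not classify the lifts of all nonstandard homomorphisms. Some of them lift although they have competitors, such as the long conformal operators on forms of positive degree, \cite{ES}. The notion of a gaugeable homomorphism makes sense for all $\p$ and all inducing modules, and it involves only the ordinary generalized Verma modules. It would be interesting to know whether every gaugeable homomorphism lifts.

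\end{document}
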